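\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem*{depthcrit}{Depth Criterion}
\newtheorem*{facecrit}{Face Criterion}
\newtheorem*{speccrit}{Spectral Criterion}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{udefn}{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{subsection}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\dist}{dist}
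\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Privilege on Convex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A matrix of functions holomorphic near a convex body $K\subseteq\CC^n$ acts on the Bergman space $A^p$ of the interior of $K$. For $1\le p\le 2$ and arbitrary $K$, we determine when it has closed range. This happens iff its cokernel sheaf is privileged, iff that sheaf is Tor-independent of all limiting complex faces of $K$, iff for every $k$ it has projective dimension at most $k$ on the closure of the complex $k$-skeleton of $K$. This extends the criterion that Douady conjectured for polydiscs, and the known criterion for smooth strictly convex domains, to Bergman spaces of all bounded convex domains. We also show that privilege with respect to any Banach module is a depth condition along its S{\l}odkowski spectra, and we compute these spectra for the above Bergman spaces.
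\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $\Omega\subseteq\CC^n$ be a bounded convex domain with closure $K$, and let $a$ be an $r_0\times r_1$ matrix over the ring $\OO(K)$ of functions holomorphic near $K$. Consider a Banach $\OO(K)$-module $X$, such as the Bergman space $A^p=\OO(\Omega)\cap L^p(\Omega)$ or the algebra $B(K)=\OO(\Omega)\cap C(K)$. The \emph{division problem} asks when $a:X^{r_1}\to X^{r_0}$ has closed range, and when an equation $au=f$ with $f\in X^{r_0}$ that has a holomorphic solution also has a solution in $X^{r_1}$.

Every coherent analytic sheaf near $K$ has the form $\F=\Cok a$, and $a$ extends to a finite free resolution
\[
\LL=\bigl(0\to\OO^{r_s}\xrightarrow{d_s}\cdots\xrightarrow{d_2}\OO^{r_1}\xrightarrow{d_1=a}\OO^{r_0}\bigr)
\]
of $\F$ near $K$ \cite[\S7]{Dou}. Write $\LL(X)$ for the complex obtained by letting these matrices act on $X$.

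\begin{udefn}
The sheaf $\F$ is \emph{$X$-privileged} iff $\LL(X)$ is exact in positive degrees and $d_1$ has closed range. It is \emph{split $X$-privileged} iff there are bounded linear maps $h$ with $dh+hd=1$ in the positive degrees of $\LL(X)$.
\end{udefn}

Neither notion depends on $\LL$, and the two agree when $X$ is a Hilbert space. Split $B(K)$-privilege was introduced by Douady \cite{Dou} for the construction of moduli of compact analytic subspaces. The problem is to recognize privilege from the geometry of $\F$ and $K$.

For polydiscs Douady conjectured an answer in terms of the depth of $\F$ along the boundary. It was established, for products of planar domains, by Siu \cite{Siu} and Pourcin \cite{Pou}. Putinar and Sandberg \cite{PS} treated strictly convex domains. Biswas, Misra and Putinar \cite[Theorem~1.8]{BMP} solved the privilege and division problems for $A^2$ on a smooth strictly convex domain: the rank of $a$ must be constant on the boundary. (They allow entries in $B(K)$, which we do not.) To our knowledge the problem has remained open for convex domains outside these two classes, for instance for the unit ball of $2\times2$ matrices. We solve it for $A^p$, $1\le p\le2$, on every bounded convex domain, with no assumption on the boundary.

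\subsection{The depth criterion and the face criterion}\label{s:introcrit}
For $z\in K$ set
\[
E(z):=\{v\in\CC^n: z+\zeta v\in K\text{ whenever }|\zeta|\le1\},\qquad c(z):=\dim\Span E(z).
\]
The set $E(z)$ is compact, convex and balanced, and $c(z)$ is the dimension of the complex face of $K$ through $z$. Let
\[
K_k:=\overline{\{z\in K:c(z)\le k\}}.
\]
Then $\emptyset\ne K_0\subseteq\dots\subseteq K_{n-1}=\partial\Omega$ and $K_n=K$. These sets also arise as the Shilov boundary of $K$ and its higher analogues; see \cite{Paw}.

\begin{depthcrit}
For $1\le p\le2$, the sheaf $\F$ is $A^p$-privileged iff $a$ has closed range on $A^p$, iff $\depth\F_z\ge n-k$ for all $k$ and all $z\in K_k$.
\end{depthcrit}

An affine subspace $V$ is a \emph{limit face at} $z\in K$ iff there are points $w_j\in\Omega$ tending to $z$ such that $E(w_j)$ has a Hausdorff limit $E$ with $V=z+\Span E$.

\begin{facecrit}
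The conditions of the Depth Criterion hold iff
\[
\Tor_1^{\OO_z}(\F_z,\OO_{V,z})=0
\]
for every $z\in K$ and every limit face $V$ at $z$.
\end{facecrit}

Both criteria, together with the solution of the division problem, are contained in Theorem~\ref{t:main}. The depth and Tor conditions remain necessary for $2<p\le\infty$ and for $B(K)$. We do not prove that they suffice for these spaces in general. For $B(K)$ and the structure sheaf of an interior point, sufficiency would include a solution of Gleason's problem on $K$.

\subsection{The spectral criterion}\label{s:introspec}
Call a complex of Banach spaces \emph{strictly exact} at a term iff it is exact there and the differential leaving that term has closed range. For commuting operators $T=(T_1,\dots,T_m)$ on $X$, the Koszul complex has terms $X\otimes\Lambda^q\CC^m$ and differential $\sum_jT_j\,e_j\wedge$. The $k$th \emph{S{\l}odkowski spectrum} $\sigma_k(T)$ is the set of $\lambda\in\CC^m$ for which the Koszul complex of $T-\lambda$ fails to be strictly exact in some degree $q\le k$. We write $\sigma_k(X)$ when $T$ is multiplication by the coordinates.

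\begin{speccrit}
For any Banach $\OO(K)$-module $X$, the sheaf $\F$ is $X$-privileged iff $\depth\F_z\ge n-k$ for all $k$ and all $z\in\sigma_k(X)$.
\end{speccrit}

There is a version for split privilege as well (Theorem~\ref{t:spectral}). The criterion reduces the sufficiency of the depth condition, for all sheaves at once, to a statement about Koszul complexes of linear functions. We prove that statement by dividing explicitly on small pieces of $\Omega$ and gluing with a $\dbar$ estimate.

\subsection{Examples and applications}
On the unit ball of $2\times2$ matrices, nonzero functions $f_1,\dots,f_m\in\OO(K)$ generate a closed submodule $\sum f_iA^2$ iff they have no common zero on $U(2)$ and generate a principal ideal at every boundary point. All matrix balls and all polytopes are worked out in \S\ref{s:examples}. We also show that $\sigma_k(A^p)=K_k$ (Corollary~\ref{c:spectra}), and that the depth condition characterizes Douady's original privilege on products of strictly convex bodies with $C^2$ boundary (Theorem~\ref{t:products}).

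\subsection{Notation}
A Banach $\OO(K)$-module is a nonzero Banach space $X$ with a unital $\CC$-algebra map from $\OO(K)$ to the algebra $\mathscr B(X)$ of bounded operators. We write $\pd$ for projective dimension. Thus $\pd\F_z\le k$ iff $\depth\F_z\ge n-k$, and both hold when $\F_z=0$. The Euclidean and maximum norms on $\CC^n$ are $|\cdot|$ and $|\cdot|_\infty$. We abbreviate $\Lambda^q\CC^n$ to $\Lambda^q$, and $\iota_j$ is contraction with the $j$th basis covector. Integrals use Lebesgue measure. Constants $C$ may depend on data fixed beforehand, but not on the point or function being estimated.

\subsection{Leitfaden}
The convex geometry is in \S\ref{s:convex}, the criteria are proved in \S\ref{s:privilege}, and \S\ref{s:apps} draws the consequences. Standard facts on Banach complexes and on $\dbar$ are proved, in the form we need, in \S\ref{s:tech}. That section does not depend on \S\S\ref{s:privilege}--\ref{s:apps}.

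\section{Convex Bodies}\label{s:convex}

For $w\in\Omega$, the set $E(w)$ is the closed unit ball of a norm $|\cdot|_w$. Put
\[
P(w,r):=\{z:|z-w|_w<r\},
\]
so that $P(w,1)\subseteq\Omega$. We study $K$ by rescaling these balls to unit size, as in Frankel's work \cite{Fra}.

\subsection{Affine charts}

\begin{lem}\label{l:slow}
If $|w'-w|_w\le\frac12$, then $\frac12|v|_w\le|v|_{w'}\le2|v|_w$ for all $v$.
\end{lem}

\begin{proof}
We have $w'+\frac12E(w)\subseteq w+E(w)\subseteq K$, so $\frac12E(w)\subseteq E(w')$. Also $w$ is the midpoint of $w'$ and $2w-w'\in K$, so $\frac12E(w')\subseteq E(w)$.
\end{proof}

\begin{lem}\label{l:chart}
For each $w\in\Omega$ there is an affine automorphism $\Phi_w(\zeta)=w+S_w\zeta$ of $\CC^n$ such that
\[
|\zeta|_\infty\le|S_w\zeta|_w\le n|\zeta|_\infty,\qquad
\Phi_w^{-1}(K)\subseteq H:=\{\zeta:\re\zeta_i\ge-1\text{ for all }i\}.
\]
\end{lem}

\begin{proof}
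Let $K^\vee$ be the set of complex linear forms $\ell$ with $\re\ell(z-w)\ge-1$ for all $z\in K$. It is a compact neighborhood of $0$. By Hahn--Banach, $|v|_w=\max_{\ell\in K^\vee}|\ell(v)|$. Choose $\ell_1,\dots,\ell_n\in K^\vee$ maximizing $|\det(\ell_1,\dots,\ell_n)|$. By Cramer's rule every $\ell\in K^\vee$ is a combination of the $\ell_i$ with coefficients of modulus at most $1$. Take $S_w:=(\ell_1,\dots,\ell_n)^{-1}$.
\end{proof}

Fix these charts and set
\[
g(\zeta):=\prod_{i=1}^n(1+\zeta_i/2)^{-3},\qquad g_w:=g\circ\Phi_w^{-1}\in\OO(K).
\]
Then $g_w(w)=1$. Since $|2+\zeta_i|\ge\max(1,|\zeta_i|)$ on $H$, we have
\begin{equation}\label{e:g}
|g(\zeta)|\le\prod_i\frac{4^3}{(1+|\zeta_i|)^3}\quad(\zeta\in H),\qquad
|g(\zeta)|\ge(2/3)^{3n}\quad(|\zeta|_\infty\le1).
\end{equation}
In particular $\int_\Omega|g_w|^2\le C\vol E(w)$.

\subsection{Limit faces}
Let $V$ be the limit face at $z$ given by a sequence $w_j$. The maps $S_w$ are uniformly bounded, so we may and always do pass to a subsequence with $S_{w_j}\to S$. Lemma~\ref{l:chart} then shows that $V=z+\im S$.

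Given $1\le p\le\infty$, write $\|f\|_w$ for the $L^p$ norm of $f\circ\Phi_w$ on $\Phi_w^{-1}(\Omega)$. This is a scalar multiple of the norm of $L^p(\Omega)$. Hence any operator estimate on $A^p$ holds for all the norms $\|\cdot\|_w$ with the same constant.

\begin{lem}\label{l:concentrate}
We have $\|g_w\|_w\le C$. For $f\in A^p$ and $|\zeta|_\infty\le\frac1{2n}$ we have $|f(\Phi_w\zeta)|\le C\|f\|_w$. If $w_j$ gives the limit face $V$ and $f\in\OO(K)$ vanishes on $V\cap K$, then $\|g_{w_j}f\|_{w_j}\to0$.
\end{lem}

\begin{proof}
The first claim follows from \eqref{e:g}. The second is the submean inequality, since $\Phi_w^{-1}(\Omega)$ contains $\{|\zeta|_\infty<1/n\}$. For the third, note that if $\zeta_j$ is bounded and $\Phi_{w_j}\zeta_j\in K$, then all limit points of $\Phi_{w_j}\zeta_j$ lie in $V\cap K$. So for each $R$, the supremum of $|f\circ\Phi_{w_j}|$ on $\Phi_{w_j}^{-1}(K)\cap\{|\zeta|\le R\}$ tends to $0$. By \eqref{e:g}, the contribution of $|\zeta|>R$ tends to $0$ as $R\to\infty$, uniformly in $j$.
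\end{proof}

\begin{lem}\label{l:skeleta}
\begin{enumerate}
\item Every $z\in K_k$ has a limit face of dimension at most $k$.
\item For $k<n$ and $w\in\Omega$, the set $E(w)$ contains the ball of radius $\kappa\dist(w,K_k)$ in some $(k+1)$-dimensional linear subspace. Here $\kappa:=4^{-n}n^{-3/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take $y_j\to z$ with $c(y_j)\le k$. Since $K$ is closed, $E(\cdot)$ is upper semicontinuous. So there is $w_j\in\Omega$ within $1/j$ of $y_j$ such that $E(w_j)$ lies in the $1/j$-neighborhood of $E(y_j)$. A subsequence of the $E(w_j)$ converges. By compactness of the Grassmannian, its limit lies in a subspace of dimension $k$.

(2) Let $\mathcal E$ be the image of the closed Euclidean unit ball under $S_w$, so that $\frac1n\mathcal E\subseteq E(w)\subseteq\sqrt n\,\mathcal E$. Let $s_1\ge\dots\ge s_n$ be its semi-axes, and let $M$ be the span of the last $n-k$ axes. Among the points of $K\cap(w+M)$ at which $|g_w|$ is largest, choose one, $y$, of largest Euclidean norm.

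Suppose $0\ne v\in E(y)\cap M$. By the maximum principle $|g_w|$ is constant on the disc $\{y+\zeta v:|\zeta|\le1\}$. But one of $y\pm v$ has larger norm than $y$, a contradiction. Hence $M\cap\Span E(y)=0$, so $y\in K_k$.

Since $|g_w(y)|\ge1$, \eqref{e:g} gives $|\Phi_w^{-1}(y)|_\infty\le4^n$. Thus $y-w\in4^n\sqrt n\,\mathcal E\cap M$, and $\dist(w,K_k)\le4^n\sqrt n\,s_{k+1}$. Finally, $E(w)$ contains the ball of radius $s_{k+1}/n$ in the span of the first $k+1$ axes.
\end{proof}

\subsection{A partition of unity}
Lemma~\ref{l:slow} allows us to use H\"ormander's construction for slowly varying norms \cite[\S1.4]{Hor}.

\begin{lem}\label{l:partition}
For $0<\ep\le\frac14$ there are points $w_\alpha\in\Omega$, a locally finite smooth partition of unity $\chi_\alpha$ on $\Omega$, and a constant $C$ with the following properties: $\Supp\chi_\alpha\subseteq P(w_\alpha,\ep)$; no point lies in more than $C$ of the sets $P(w_\alpha,\frac12)$; and the derivative of $\chi_\alpha$ at $z$ in direction $v$ has modulus at most $C|v|_z$.
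\end{lem}

\begin{proof}
Choose a maximal family of points for which the $P(w_\alpha,\ep/16)$ are disjoint. Each $P(z,\ep/16)$ meets one of these sets, and then $|z-w_\alpha|_{w_\alpha}<5\ep/16$ by Lemma~\ref{l:slow}. So the $P(w_\alpha,\ep/2)$ cover $\Omega$.

If $z\in P(w_\alpha,\frac12)$, then $P(w_\alpha,\ep/16)$ contains the $|\cdot|_z$-ball of radius $\ep/32$ about $w_\alpha$, and this ball lies in $P(z,2)$. Comparing volumes, there are at most $(64/\ep)^{2n}$ such $\alpha$. They include every $\alpha$ for which $P(w_\alpha,\ep)$ meets $P(z,\frac1{16})$, which gives local finiteness.

By mollifying a function of $|z-w_\alpha|_{w_\alpha}$, obtain a smooth nonnegative function that equals $1$ on $P(w_\alpha,\ep/2)$, is supported in $P(w_\alpha,\ep)$, and is $5/\ep$-Lipschitz for $|\cdot|_{w_\alpha}$. Divide these functions by their sum.
\end{proof}

\section{Privilege}\label{s:privilege}

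\subsection{The spectral criterion}
We combine two known theorems. The first is S{\l}odkowski's projection property \cite{Slo}, where $\sigma_k$ is denoted $\sigma_{\pi,k}$: if $(T,T')$ is a commuting tuple, then $\sigma_k(T)$ and $\sigma_k(T')$ are the two coordinate projections of $\sigma_k(T,T')$.

The second is the acyclicity criterion of Buchsbaum--Eisenbud and Northcott \cite[Theorem~9.1.6]{BH}. Let $L$ be a complex of finite free modules of ranks $r_0,\dots,r_s$ over any commutative ring, and let $N$ be any module. Put $\rho_i:=\sum_{j\ge i}(-1)^{j-i}r_j$. Then $L\otimes N$ is exact in positive degrees iff, for $1\le i\le s$, the Koszul cohomology of $N$ with respect to the $\rho_i\times\rho_i$ minors of $d_i$ vanishes in degrees less than $i$.

\begin{thm}\label{t:spectral}
Let $X$ be a Banach $\OO(K)$-module. Then $\sigma_k(X)\subseteq K$, and $\F$ is $X$-privileged iff $\pd\F_z\le k$ for all $k\ge0$ and all $z\in\sigma_k(X)$. The same criterion describes split $X$-privilege if $\sigma_k(X)$ is replaced by $\sigma_k(\mathscr B(X)^*)$.
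\end{thm}

\begin{proof}
By Cartan's Theorem~B, finitely many elements of $\OO(K)$ with no common zero on $K$ generate the unit ideal. Their Koszul complex is then contractible. Hence $\sigma_k(X)\subseteq K$, and for any tuple $f$ in $\OO(K)$ the set $\sigma_k(z,f)$ lies in the graph of $f|K$. The projection property gives
\begin{equation}\label{e:mapping}
\sigma_k(f)=f(\sigma_k(X)).
\end{equation}

Since $\LL$ is a resolution, $\rho_i$ is the generic rank of $d_i$. Let $f^{(i)}$ be the tuple of $\rho_i\times\rho_i$ minors of $d_i$. It vanishes at $z$ iff $\Cok d_i$ is not free at $z$, that is, iff $\pd\F_z\ge i$.

Set $\widetilde X:=\ell^\infty(X)/c_0(X)$. By Lemma~\ref{l:strict}, $\F$ is $X$-privileged iff $\LL(\widetilde X)$ is exact in positive degrees. By the acyclicity criterion and Lemma~\ref{l:strict} again, this holds iff $0\notin\sigma_{i-1}(f^{(i)})$ for $1\le i\le s$. By \eqref{e:mapping}, this says that $\pd\F_z\le i-1$ on $\sigma_{i-1}(X)$. For $i>s$ that inequality is automatic.

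The split version follows from Lemma~\ref{l:split}.
\end{proof}

\subsection{Closed range implies Tor vanishing}
We use Douady's theorem on privileged neighborhoods \cite[\S7]{Dou}: if $\LL'$ is a finite free resolution of a coherent sheaf near $0\in\CC^m$, then $0$ has arbitrarily small compact convex neighborhoods $P$ such that $\LL'(B(P))$ is exact in positive degrees, with closed complemented kernels and images. Step~2 below is a form of Douady's perturbation argument relating flatness to privilege. See \cite{DFT} for another use of these tools in a limiting argument for Hilbert modules.

\begin{prop}\label{p:necessary}
Let $X$ be $B(K)$ or $A^p$ with $1\le p\le\infty$. If $a:X^{r_1}\to X^{r_0}$ has closed range, then $\Tor_1^{\OO_z}(\F_z,\OO_{V,z})=0$ for every limit face $V$ at every $z\in K$.
\end{prop}

\begin{proof}
Let $w_j$ give $V$, with $S_{w_j}\to S$. The sections $y$ of $\OO^{r_1}$ for which $ay$ vanishes on $V$ form a coherent sheaf near $K$. By Theorem~A there is a matrix $u$ over $\OO(K)$ whose columns are sections of this sheaf and generate its stalk at $z$. We must show that each column of $u|V$ extends, near $z$, to a section of $\Ker a=\im d_2$.

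\smallskip\noindent{\bf Step 1.} By Lemma~\ref{l:concentrate}, $\|a\,g_{w_j}u\|_{w_j}\to0$; here $p=\infty$ if $X=B(K)$. Closed range means that $\dist(x,\Ker a)\le C\|ax\|$. So there are matrices $v_j$ over $X$ with $av_j=0$ and $\|v_j-g_{w_j}u\|_{w_j}\to0$. The matrices $u_j:=v_j/g_{w_j}$ are holomorphic on $\Omega$. Lemma~\ref{l:concentrate} and \eqref{e:g} give
\begin{equation}\label{e:approx}
au_j=0,\qquad\sup_{|\zeta|_\infty\le1/2n}\bigl|(u_j-u)(\Phi_{w_j}\zeta)\bigr|\to0.
\end{equation}

\smallskip\noindent{\bf Step 2.} Let $M$ be a complement of $\Ker S$ in $\CC^n$. The affine maps $\tau_j:=\Phi_{w_j}|M$ converge to an affine isomorphism $\tau_\infty:M\to V$ with $\tau_\infty(0)=z$. Near $0$, the matrices $a\circ\tau_\infty$ and $u\circ\tau_\infty$ begin a finite free resolution. Choose $P\subseteq M\cap\{|\zeta|_\infty<\frac1{2n}\}$ for this resolution as in Douady's theorem. (If $M=0$, take $P=\{0\}$.)

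For an affine map $\tau:M\to\CC^n$ near $\tau_\infty$, let
\[
D_\tau:B(P)^{r_1}\to B(P)^{r_0}
\]
be multiplication by $a\circ\tau$. It depends holomorphically on $\tau$. Write $B(P)^{r_1}=Z\oplus Z'$ with $Z=\Ker D_{\tau_\infty}$, and let $\pi$ be a bounded projection onto $\im D_{\tau_\infty}$. For $\tau$ in a small ball $\mathcal T$ about $\tau_\infty$, the map $\pi D_\tau|Z'$ is an isomorphism onto $\im D_{\tau_\infty}$. For $y\in Z$ put
\[
\gamma_\tau y:=y-(\pi D_\tau|Z')^{-1}\pi D_\tau y.
\]
Then $\gamma_\tau$ is holomorphic on $\mathcal T$ and $\gamma_{\tau_\infty}y=y$. Any element of $\Ker D_\tau$ with $Z$-component $y$ equals $\gamma_\tau y$. Consequently, if $\Ker D_\tau$ projects onto $Z$, then $D_\tau\gamma_\tau=0$.

\smallskip\noindent{\bf Step 3.} Multiplication by $u\circ\tau_\infty$ has image $Z$, and surjectivity of bounded operators is an open condition. So by \eqref{e:approx} we can fix $j$ such that $\tau_j\in\mathcal T$ and the image of multiplication by $u_j\circ\tau_j$ projects onto $Z$. Since $\tau_j(P)$ is a compact subset of $\Omega$, the same holds for $u_j\circ\tau$ whenever $\tau$ is close enough to $\tau_j$. This image lies in $\Ker D_\tau$, because $au_j=0$. Hence $D_\tau\gamma_\tau$ vanishes on a nonempty open subset of $\mathcal T$. By the identity theorem it vanishes on all of $\mathcal T$.

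Now let $y\in Z$ be a column of $u\circ\tau_\infty$. For small $x\in M$ and small $t$ in a complement of $\im S$, define
\[
\tilde y(\tau_\infty(x)+t):=(\gamma_{\tau_\infty+t}\,y)(x).
\]
This is a holomorphic germ at $z$. It satisfies $a\tilde y=0$ and extends the given column of $u|V$.
\end{proof}

\subsection{Koszul complexes of Bergman spaces}
In this subsection we fix $k<n$ and $\lambda\notin K_k$, and we translate so that $\lambda=0$. The letter $d$ denotes the Koszul differential $\sum_jz_j\,e_j\wedge$. It is unaffected by unitary changes of coordinates.

\begin{lem}\label{l:local}
For each $r\in(0,1)$ there are $r'\in(0,r)$ and $C$ such that the following holds for all $w\in\Omega$. Let $b:P(w,r)\to\Lambda^q$ be bounded and holomorphic. Suppose that either $1\le q\le k$ and $db=0$, or $q=k+1$ and $b=db'$ for some holomorphic $b'$. Then there is a holomorphic $u:P(w,r')\to\Lambda^{q-1}$ with $du=b$ and $\sup|u|\le C\sup|b|$.
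\end{lem}

\begin{proof}
Put $\delta:=\frac12\dist(0,K_k)$ and
\[
\eta:=\min\Bigl(\delta,\frac{r\kappa\delta}{8\sqrt n}\Bigr),\qquad
r':=\min\Bigl(\frac r2,\frac{\eta}{2\operatorname{diam}K}\Bigr).
\]
Then $|z-w|<\eta/2$ on $P(w,r')$. If $|w|\ge\eta$, choose unitary coordinates with $w=(|w|,0,\dots,0)$. Then $|z_1|\ge\eta/2$ on $P(w,r')$, and $u:=\iota_1b/z_1$ works.

Suppose $|w|<\eta$, and set $m:=k+1$. By Lemma~\ref{l:skeleta}(2) we can choose unitary coordinates such that $|v|_w\le|v|/(\kappa\delta)$ for $v\in\Span(e_1,\dots,e_m)$. Let $U$ be the product of the polydisc of radius $2\eta$ about $0\in\CC^m$ with the projection of $P(w,r')$ to the last $n-m$ coordinates. Then
\[
P(w,r')\subseteq U\subseteq P\bigl(w,\,r'+4\eta\sqrt n/(\kappa\delta)\bigr)\subseteq P(w,r).
\]

For $j\le m$ and $f$ holomorphic on $U$, let $R_jf$ be the result of setting $z_j=0$. Define
\[
h_j:=z_j^{-1}(1-R_j)\,\iota_j,\qquad\Pi_j:=R_j\,e_j\wedge\iota_j.
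\]
By the Schwarz lemma, $h_j$ has norm at most $1/\eta$ for the supremum norm. A direct computation gives $dh_j+h_jd=1-\Pi_j$, so $\Pi_j$ commutes with $d$. Therefore
\begin{equation}\label{e:homotopy}
h:=\sum_{j=1}^mh_j\Pi_1\cdots\Pi_{j-1}\quad\text{satisfies}\quad dh+hd=1-\Pi_1\cdots\Pi_m.
\end{equation}
The product $\Pi_1\cdots\Pi_m$ vanishes in degrees less than $m$ and commutes with $d$. So it kills $b$ under either hypothesis, and $u:=hb$ works.
\end{proof}

We glue these local solutions by Weil's formula for passing from \v Cech cochains to forms. To obtain an $L^p$ bound from an $L^2$ estimate we adapt a plurisubharmonic weight to the data, a device familiar from \cite{BP}.

\begin{prop}\label{p:koszul}
For $1\le p\le2$ and $k<n$ we have $\sigma_k(A^p)\subseteq K_k$.
\end{prop}

\begin{proof}
We show that $\lambda=0$ is not in $\sigma_k(A^p)$. The map $d$ is injective in degree $0$. Let $0\ne b\in A^p\otimes\Lambda^q$, where either $1\le q\le k$ and $db=0$, or $q=k+1$ and $b\in d(A^p\otimes\Lambda^k)$. It suffices to find $v\in A^p\otimes\Lambda^{q-1}$ with $dv=b$ and $\|v\|_p\le C\|b\|_p$.

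\smallskip\noindent{\bf Step 1.} In the notation of Lemma~\ref{l:local}, set $t_0:=\frac14$ and $t_{j+1}:=(t_j/8)'$. Apply Lemma~\ref{l:partition} with $\ep:=t_q/10$. Call $(\alpha_0,\dots,\alpha_j)$ \emph{admissible} iff the supports of $\chi_{\alpha_0},\dots,\chi_{\alpha_j}$ have a common point. If $(\alpha,\alpha')$ is admissible, Lemma~\ref{l:slow} gives $|\cdot|_{w_{\alpha'}}\le4|\cdot|_{w_\alpha}$ and $|w_\alpha-w_{\alpha'}|_{w_{\alpha'}}<5\ep$. Hence
\begin{equation}\label{e:nest}
P(w_\alpha,t_j/8)\subseteq P(w_{\alpha'},t_j)\qquad(0\le j\le q).
\end{equation}
Let $\beta_\alpha$ be the supremum of $|b|$ on $P(w_\alpha,\frac14)$. The submean inequality on translates of $\frac14E(w_\alpha)$ gives
\begin{equation}\label{e:beta}
\sum_\alpha\beta_\alpha^p\vol E(w_\alpha)\le C\sum_\alpha\int_{P(w_\alpha,1/2)}|b|^p\le C\|b\|_p^p.
\end{equation}

\smallskip\noindent{\bf Step 2.} Let $\check\delta$ be the \v Cech differential. For $0\le j<q$ and each admissible tuple, we construct holomorphic maps
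\[
u^j_{\alpha_0\dots\alpha_j}:P(w_{\alpha_0},t_{j+1})\to\Lambda^{q-1-j}
\]
such that
\[
du^0=b,\qquad du^j=\check\delta u^{j-1}\ \ (j\ge1),\qquad
\sup|u^j_{\alpha_0\dots\alpha_j}|\le C\max_i\beta_{\alpha_i}.
\]
Lemma~\ref{l:local} provides $u^0$. Suppose $u^{j-1}$ has been constructed, with $1\le j\le q$. By \eqref{e:nest}, $(\check\delta u^{j-1})_{\alpha_0\dots\alpha_j}$ is defined on $P(w_{\alpha_0},t_j/8)$. Near a common point of the supports it is killed by $d$, since $d$ commutes with $\check\delta$ and $\check\delta du^{j-1}=0$. By the identity theorem it is killed by $d$ on all of $P(w_{\alpha_0},t_j/8)$. Its Koszul degree is $q-j\le k$. If $j<q$, Lemma~\ref{l:local} now provides $u^j$. If $j=q$, the degree is $0$, so $\check\delta u^{q-1}=0$; we set $u^q:=0$.

Define smooth $(0,j)$-forms on $\Omega$ by
\[
U^j:=\sum_{\alpha_0,\dots,\alpha_j}\chi_{\alpha_0}\,\dbar\chi_{\alpha_1}\wedge\dots\wedge\dbar\chi_{\alpha_j}\otimes u^j_{\alpha_0\dots\alpha_j}.
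\]
Let $d$ act on the last factor, so that it commutes with $\dbar$. From $\sum\chi_\alpha=1$ and $\sum\dbar\chi_\alpha=0$ we obtain
\begin{equation}\label{e:stairs}
dU^0=b,\qquad dU^j=\dbar U^{j-1}\ \ (1\le j\le q),\qquad U^q=0.
\end{equation}

\smallskip\noindent{\bf Step 3.} Put
\[
G:=\sum_\alpha\beta_\alpha^p\,|g_{w_\alpha}|^2,\qquad\psi:=\Bigl(\frac2p-1\Bigr)\log G.
\]
By \eqref{e:g} and \eqref{e:beta}, $\int_\Omega G\le C\|b\|_p^p$. By the submean inequality $G$ is locally bounded. It is therefore the squared norm of a nowhere vanishing holomorphic map $\Omega\to\ell^2$. Since $p\le2$, the function $\psi$ is smooth and plurisubharmonic.

By \eqref{e:g}, $\beta_\alpha^p\le CG$ on $\Supp\chi_\alpha$. In the metric of \S\ref{s:dbar}, Lemma~\ref{l:partition} and \eqref{e:barrier} give $|\dbar\chi_\alpha|_\varphi\le C$. Thus $|U^j|_\varphi\le CG^{1/p}$, and
\[
\int_\Omega|U^j|_\varphi^2\,e^{-\psi}\le C\int_\Omega G.
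\]

\smallskip\noindent{\bf Step 4.} Set $W^q=W^{q-1}:=0$. For $j=q-1,\dots,1$ in turn, use Lemma~\ref{l:dbar} to solve
\[
\dbar W^{j-1}=U^j-dW^j,\qquad\int_\Omega|W^{j-1}|_\varphi^2\,e^{-\psi}\le C\int_\Omega G.
\]
The lemma applies because $d$ has bounded coefficients and, by \eqref{e:stairs},
\[
\dbar(U^j-dW^j)=dU^{j+1}-d(U^{j+1}-dW^{j+1})=0.
\]
The same computation with $j=0$ shows that $v:=U^0-dW^0$ is holomorphic. Moreover $dv=b$. By H\"older's inequality,
\[
\int_\Omega|v|^p\le\Bigl(\int_\Omega|v|^2e^{-\psi}\Bigr)^{p/2}\Bigl(\int_\Omega G\Bigr)^{1-p/2}\le C\int_\Omega G\le C\|b\|_p^p.\qedhere
\]
\end{proof}

\subsection{The depth and face criteria}

\begin{thm}\label{t:main}
Let $\Omega\subseteq\CC^n$ be a bounded convex domain with closure $K$, let $a$ be an $r_0\times r_1$ matrix over $\OO(K)$ with cokernel sheaf $\F$, and let $1\le p\le2$. The following are equivalent:
\begin{enumerate}
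\item The map $a:(A^p)^{r_1}\to(A^p)^{r_0}$ has closed range.
\item If $f\in(A^p)^{r_0}$ and $au=f$ has a solution holomorphic on $\Omega$, then it has a solution in $(A^p)^{r_1}$.
\item $\F$ is $A^p$-privileged.
\item $\pd\F_z\le k$ for all $k$ and all $z\in K_k$.
\item $\Tor_1^{\OO_z}(\F_z,\OO_{V,z})=0$ for every limit face $V$ at every $z\in K$.
\end{enumerate}
They all hold if $a$ has closed range on $B(K)$, or on $A^{p'}$ for some $1\le p'\le\infty$.
\end{thm}

\begin{proof}
Proposition~\ref{p:necessary} gives (1)$\Rightarrow$(5). It also reduces the last sentence to the equivalence of the five conditions.

(5)$\Rightarrow$(4). Let $z\in K_k$ with $\F_z\ne0$. By Lemma~\ref{l:skeleta}(1) there is a limit face $V$ at $z$ with $\dim V\le k$. The module in (5) is the first Koszul homology of $\F_z$ with respect to $n-\dim V$ affine equations of $V$. Since it vanishes, these equations form an $\F_z$-regular sequence \cite[Corollary~1.6.19]{BH}. Thus $\depth\F_z\ge n-k$.

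(4)$\Rightarrow$(3). Combine Proposition~\ref{p:koszul} with Theorem~\ref{t:spectral}. For $k\ge n$ the inequality $\pd\F_z\le k$ always holds.

(3)$\Rightarrow$(2). Assume $0\in\Omega$, and let $f=au$ with $u$ holomorphic. As $t\uparrow1$, the complexes with differentials $d_i(tz)$ converge to $\LL(A^p)$ in operator norm. We have $f(tz)=a(tz)u(tz)$, and $u(tz)$ is bounded on $\Omega$. By Lemma~\ref{l:stable}, for $t$ near $1$ there is $u_t\in(A^p)^{r_1}$ with
\[
a(tz)u_t(z)=f(tz),\qquad\|u_t\|_p\le C\|f(t\,\cdot)\|_p\le Ct^{-2n/p}\|f\|_p.
\]
By Montel's theorem and Fatou's lemma, a subsequence of the $u_t$ converges locally uniformly to a solution in $(A^p)^{r_1}$.

(2)$\Rightarrow$(1). By Theorem~B and Cartan's closure theorem, $a\,\OO(\Omega)^{r_1}$ is closed in $\OO(\Omega)^{r_0}$. By (2), its intersection with $(A^p)^{r_0}$ is the range in question.
\end{proof}

\section{Examples and Applications}\label{s:apps}

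\subsection{Explicit criteria}\label{s:examples}
In these examples $1\le p\le2$. When $c$ is lower semicontinuous we have $K_k=\{c\le k\}$, and condition (4) of Theorem~\ref{t:main} reads $\pd\F_z\le c(z)$ for all $z\in K$.

\begin{example}
Suppose $K_0=\partial\Omega$, as happens when $\partial\Omega$ contains no affine discs. Then $a$ has closed range on $A^p$ iff it has its generic rank at every boundary point. For entries in $\OO(K)$, this removes the smoothness hypothesis from the criterion of \cite{BMP} and weakens its strict convexity hypothesis.
\end{example}

\begin{example}
Let $K$ be a convex polytope in $\mathbb R^{2n}$. Then $c(z)$ is the dimension of the largest complex subspace parallel to the smallest face containing $z$, and it is lower semicontinuous. So $a$ has closed range iff $\pd\F_z$ never exceeds this dimension.
\end{example}

\begin{example}
Let $K$ be the set of $r\times s$ matrices of operator norm at most $1$. Suppose $1$ is a singular value of $z$ with multiplicity $j$. In suitable orthonormal bases $z=\operatorname{diag}(1_j,z')$ with $\|z'\|<1$. An element of $E(z)$ and its adjoint must kill the first $j$ basis vectors, so $c(z)=(r-j)(s-j)$. This is lower semicontinuous. Hence $a$ has closed range iff
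\[
\pd\F_z\le(r-j)(s-j)\qquad\text{for all }z\in K.
\]
For $r=s=2$ the bound is $0$ on $U(2)$ and $1$ on the rest of the boundary. A nonzero ideal $I\subseteq\OO_z$ satisfies $\pd\OO_z/I\le1$ iff it is principal. This gives the statement made in the introduction.
\end{example}

\subsection{The spectra of Bergman spaces}

\begin{cor}\label{c:spectra}
For $1\le p\le2$ and $0\le k\le n$ we have $\sigma_k(A^p)=K_k$.
\end{cor}

\begin{proof}
One inclusion is Proposition~\ref{p:koszul}, or Theorem~\ref{t:spectral} if $k=n$. Conversely, let $\lambda\in K_k$, and let $w_j$ give a limit face $V$ at $\lambda$ of dimension $m\le k$. Choose coordinates with $\lambda=0$ and $V=\Span(e_1,\dots,e_m)$. Put $b_j:=g_{w_j}e_1\wedge\dots\wedge e_m$. By Lemma~\ref{l:concentrate}, $\|b_j\|_{w_j}\le C$ and $\|db_j\|_{w_j}\to0$.

Suppose the Koszul complex is strictly exact in degree $m$. Then Lemma~\ref{l:strict} gives $v_j$ with $\|v_j\|_{w_j}\le C$ and $\|b_j-dv_j\|_{w_j}\to0$. Evaluating at $w_j$ yields $1\le C|w_j|+o(1)$, a contradiction.
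\end{proof}

\subsection{Douady's privilege on products}
The next result contains the polycylinder criterion of \cite{Siu,Pou}. Its analytic input is Leibenzon's theorem (see \cite{LW}): if $K$ has $C^2$ boundary and $0\in\Omega$, then the operators
\[
L_jf(z):=\int_0^1(\partial_jf)(tz)\,dt
\]
are bounded on $B(K)$.

\begin{thm}\label{t:products}
Let $K=K^1\times\dots\times K^l$, where each convex body $K^i\subseteq\CC^{n_i}$ is either planar or strictly convex with $C^2$ boundary. Then $\F$ is split $B(K)$-privileged iff
\[
\pd\F_z\le\sum_{i:\ z^i\notin\partial K^i}n_i\qquad\text{for all }z=(z^1,\dots,z^l)\in K.
\]
\end{thm}

\begin{proof}
The right side is $c(z)$, and it is lower semicontinuous. So necessity follows from Theorem~\ref{t:main}. For sufficiency, by Theorem~\ref{t:spectral} we need only show that no $\lambda\in K$ with $c(\lambda)>k$ lies in $\sigma_k(\mathscr B(B(K))^*)$. Take $\lambda=0$.

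Consider a factor $K^i$ with $0$ in its interior, and let $R=\sum z_j\partial_j$ be its Euler operator. On polynomial forms of degree $q$ in this factor put
\[
h_i:=\Bigl(\sum_j\iota_j\partial_j\Bigr)(R+n_i-q)^{-1},
\]
interpreted as $0$ on constant forms of top degree. The anticommutator of $d$ with $\sum\iota_j\partial_j$ is $R+n_i-q$. Hence $dh_i+h_id=1-\Pi_i$, where $\Pi_i$ evaluates the top degree component at $0$.

The operator $h_i$ is bounded for the supremum norm. If $n_i=1$ it is a difference quotient. Otherwise $\partial_jR^{-1}=L_j$, and for $m\ge1$ we have
\[
\partial_j(R+m)^{-1}=L_j\bigl(1-m(R+m)^{-1}\bigr),\qquad
(R+m)^{-1}f=\int_0^1t^{m-1}f(tz)\,dt.
\]
Treat the other variables as parameters. Since polynomials are dense in $B(K)$, the operators $h_i$ and $\Pi_i$ extend to the Koszul complex of $B(K)$, where they satisfy the same identity.

Combining the interior factors as in \eqref{e:homotopy} gives $h$ with $dh+hd=1$ in degrees less than $c(0)$. This is an identity of matrices over $\mathscr B(B(K))$, so it also holds on the module $\mathscr B(B(K))^*$ of \S\ref{s:banach}. In degrees at most $k$ it gives exactness. It also gives $dhd=d$, so that $d$ has closed range.
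\end{proof}

\section{Functional Analysis}\label{s:tech}

\subsection{Complexes of Banach spaces}\label{s:banach}

\begin{lem}\label{l:strict}
For a complex $X'\xrightarrow{b}X\xrightarrow{a}X''$ of Banach spaces, the following are equivalent:
\begin{enumerate}
\item It is strictly exact at $X$.
\item There is $C$ such that every $x\in X$ admits $x'\in X'$ with $\|x'\|\le C\|x\|$ and $\|x-bx'\|\le C\|ax\|$.
\item It is exact after applying $\ell^\infty(\cdot)/c_0(\cdot)$.
\end{enumerate}
\end{lem}

\begin{proof}
The open mapping theorem gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is immediate. Assume (3). If $a$ did not have closed range, there would be a bounded sequence with $\dist(x_j,\Ker a)=1$ and $ax_j\to0$. By (3), $x_j-bx_j'\to0$ for some $x'_j$, which is absurd.

Next, there is $C$ such that every unit vector of $\Ker a$ is within $\frac12$ of some $bx'$ with $\|x'\|\le C$. Otherwise a sequence of counterexamples for $C=1,2,\dots$ would violate (3). Iterating this approximation shows that $\im b=\Ker a$.
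\end{proof}

\begin{lem}\label{l:stable}
Suppose the conditions of Lemma~\ref{l:strict} hold, with constant $C$. If $(b_1,a_1)$ is a complex with $\|a-a_1\|+\|b-b_1\|\le1/(2C)$, then $\dist(x,\Ker a_1)\le2C\|a_1x\|$ for all $x\in X$.
\end{lem}

\begin{proof}
With $x'$ as in (2), we have
\[
\dist(x,\Ker a_1)\le\|x-b_1x'\|\le C\|a_1x\|+\tfrac12\|x\|.
\]
Take the infimum over the coset $x+\Ker a_1$.
\end{proof}

The dual space $\mathscr B(X)^*$ is a left $\mathscr B(X)$-module via $(Ty)(T'):=y(T'T)$. In particular it is a Banach $\OO(K)$-module whenever $X$ is.

\begin{lem}\label{l:split}
A sheaf is split $X$-privileged iff it is $\mathscr B(X)^*$-privileged.
\end{lem}

\begin{proof}
A homotopy on $\LL(X)$ is given by matrices over $\mathscr B(X)$, so it induces one on $\LL(\mathscr B(X)^*)$.

Conversely, $\LL(\mathscr B(X)^*)$ is the Banach dual of the complex of bounded maps from $\LL(X)$ to $X$. If the former is strictly exact in positive degrees, then the latter is exact in positive degrees, by the closed range theorem and Hahn--Banach. So for $i\ge1$, every bounded endomorphism of $X^{r_i}$ that kills $\im d_{i+1}$ factors boundedly through $d_i$. Starting from $h_s=0$, we can therefore solve $h_{i-1}d_i=1-d_{i+1}h_i$ for $i=s,\dots,1$.
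\end{proof}

\subsection{A weighted estimate for $\dbar$}\label{s:dbar}
Nesterov and Nemirovskii \cite[Theorems~2.1.1 and~2.5.1]{NN} construct a smooth convex function $\varphi$ on $\Omega$, the universal barrier, and a constant $\vartheta$ with the following properties. For $w\in\Omega$ and $v\in\mathbb R^{2n}$,
\[
\varphi'_w(v)^2\le\vartheta\,\varphi''_w(v,v),\qquad\text{and}\qquad\varphi''_w(v,v)<1\ \Longrightarrow\ w+v\in\Omega.
\]
Let $|\cdot|_\varphi$ denote the norms on vectors and forms given by $i\partial\dbar\varphi$. Since $4|v|_\varphi^2=\varphi''(v,v)+\varphi''(iv,iv)$, the two properties imply
\begin{equation}\label{e:barrier}
|\dbar\varphi|^2_\varphi\le\vartheta,\qquad|v|_w\le2|v|_\varphi\ \text{ at }w.
\end{equation}
In particular $i\partial\dbar\varphi$ is a K\"ahler metric.

The next lemma is a Donnelly--Fefferman estimate \cite{DF}, and its proof is the argument of Berndtsson and Charpentier \cite{BC}. Potentials with bounded gradient are used to localize on convex domains in \cite{Zim}.

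\begin{lem}\label{l:dbar}
Let $\psi$ be smooth and plurisubharmonic on $\Omega$. Let $f$ be a $\dbar$-closed $(0,j)$-form, $j\ge1$, with $\int_\Omega|f|_\varphi^2e^{-\psi}<\infty$. Then there is $u$ with
\[
\dbar u=f,\qquad\int_\Omega|u|^2_\varphi e^{-\psi}\le4\vartheta\int_\Omega|f|_\varphi^2e^{-\psi}.
\]
\end{lem}

\begin{proof}
By taking weak limits, it suffices to solve with this bound on each convex $\Omega'\Subset\Omega$. We use H\"ormander's estimate in the form \cite[VIII.6.1]{Dem}, applied to $(n,j)$-forms. It says that for a weight $\psi'$ with $i\partial\dbar\psi'\ge t\,i\partial\dbar\varphi$, the solution of $\dbar v=f'$ of minimal norm in $L^2(e^{-\psi'})$ satisfies
\[
\int|v|^2_\varphi e^{-\psi'}\le t^{-1}\int|f'|_\varphi^2e^{-\psi'}.
\]

Put $\ep:=1/(2\vartheta)$, and let $u$ be the minimal solution of $\dbar u=f$ on $\Omega'$ for the weight $\psi+\ep\varphi$. Then $ue^{\ep\varphi}$ is orthogonal to $\Ker\dbar$ for the weight $\psi+2\ep\varphi$. Applying the estimate to it gives
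\begin{align*}
\int_{\Omega'}|u|_\varphi^2e^{-\psi}
&\le\frac1{2\ep}\int_{\Omega'}|f+\ep\,\dbar\varphi\wedge u|_\varphi^2e^{-\psi}\\
&\le2\vartheta\int_{\Omega'}|f|_\varphi^2e^{-\psi}+\frac12\int_{\Omega'}|u|_\varphi^2e^{-\psi}.
\end{align*}
The last integral is finite, because all weights are bounded on $\Omega'$, so it can be absorbed on the left.
\end{proof}

\end{document}
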